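\documentclass[pre,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Anharmonic oscillators under L\'evy noise:
Anti-association and exact tails in the phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The position and velocity of a harmonic oscillator under $\alpha$-stable
noise are known to be dependent, and numerical results indicate that they
are anti-associated. We show that neither property is tied to the linear
force. In any smooth potential the stationary distribution can factorize
only if the noise is Gaussian. The potential gradient and a natural odd
function of the velocity have a strictly negative correlation whenever
this correlation exists, and its size bounds the total dependence. For the
harmonic oscillator we prove that the width excess and the rank
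correlations are negative for all $\alpha<2$ and all dampings. In a
potential growing as $|x|^n$ a stationary state exists if and only if
$n>2-\alpha$. We obtain its tails with exact prefactors. The position has
the tail exponent $\min(n\alpha/2,\,n+\alpha-2)$, which for $n>2$ is
smaller than the one found without inertia.
\end{abstract}

\maketitle

\section{Introduction}

A system kept far from equilibrium often receives rare but very strong
kicks from its surroundings. White L\'evy noise is the simplest model of
such forcing, and a damped particle in a potential well is the simplest
system on which to study its effects. For unit mass the equation of motion is
\begin{equation}
\ddot x(t)=-\gamma\dot x(t)-U'(x)+\xi(t),\qquad \gamma>0 .
\label{eq:model}
\end{equation}
We take $U\ge0$ to be twice continuously differentiable. Unless stated
otherwise, $\xi$ is the symmetric stable noise of index $0<\alpha<2$. We
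say that the potential has \textit{steepness} $n>0$ if
\begin{equation}
U'(x)\simeq\kappa\,|x|^{n-1}\sgn x,\qquad |x|\to\infty,
\label{eq:steep}
\end{equation}
with $\kappa>0$, where $\simeq$ means that the ratio tends to one. Our
subject is the stationary distribution of $x$ and $v=\dot x$.

Under Gaussian noise this distribution is the canonical one,
$p(x,v)\propto\exp(-H/T)$ with $H=v^2/2+U(x)$. It exists for every
steepness, $x$ and $v$ are independent, and the distribution of $x$ is the
same with and without inertia.

Under L\'evy noise the solution is known for $U=\omega^2x^2/2$ \cite{west}.
Sokolov, Ebeling and Dybiec \cite{sed} pointed out that $x$ and $v$ are
then dependent. They introduced the width excess $D$ and, evaluating it
numerically at two values of the damping, found it negative
(anti-association). Later work on the harmonic oscillator gave the spectral
measure \cite{zozor}, an explanation of the inhomogeneous phase \cite{cao},
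and the energy distributions \cite{dgs}. Anharmonic oscillators were
simulated by Capa{\l}a and Dybiec \cite{capala}. They left open which
steepness is needed for a stationary state, expecting a condition no weaker
than $n>2-\alpha$. Existence and ergodicity have been proved for potentials
growing at least quadratically, see \cite{batisse} and, for singular
potentials, \cite{bao}. Much more is known when inertia is neglected. The
threshold is then $n>2-\alpha$, and $\Pr(|x|>R)$ decays as
$R^{-(n+\alpha-2)}$ \cite{chechkin,samgrig,dsc}.

Here we treat the nonlinear problem with inertia, at arbitrary damping. We
first show that $x$ and $v$ are dependent in every potential and for every
non-Gaussian L\'evy noise. We then establish anti-association for general
potentials in a quantitative form, Eq.~(\ref{eq:main}). For the harmonic
oscillator we prove the inequalities (\ref{eq:two}), which give $D<0$ and
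$\Pr(xv<0)>1/2$ for all parameters. Finally, we answer the question of
Ref.~\cite{capala} and find the tails of the stationary state,
Eqs.~(\ref{eq:amp})--(\ref{eq:slave}). All statements hold for every
stationary distribution, so that uniqueness is never used.

\section{General considerations}

The noise is the formal derivative of a process $L(t)$ with
$\av{e^{iqL(t)}}=\exp(-t\sigma^\alpha|q|^\alpha)$. Its jumps (kicks) of
size $z$ occur with the rate density
\begin{equation}
\nu(z)=\frac{\alpha K}{2|z|^{1+\alpha}},\qquad
K=\frac2\pi\,\sigma^\alpha\,\Gamma(\alpha)\sin\frac{\pi\alpha}{2},
\end{equation}
so that $Ku^{-\alpha}$ is the rate of kicks with $|z|>u$. The generator of
Eq.~(\ref{eq:model}) is $\cL+J$, where
\begin{equation}
\cL f=v\,\partial_xf-(\gamma v+U')\,\partial_vf,\qquad
Jf=\int_0^\infty[f(x,v+z)+f(x,v-z)-2f(x,v)]\,\nu(z)\,dz .
\end{equation}
By It\^o's formula, stationary averages obey
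\begin{equation}
\av{\cL f}+\av{Jf}=0
\label{eq:stat}
\end{equation}
for every compactly supported $f$ of class $C^2$. Splitting the integral
at $z=u$ shows that
\begin{equation}
|f|\le M,\quad|\partial_v^2f|\le M/u^2\quad\Longrightarrow\quad
|Jf|\le CMu^{-\alpha}.
\label{eq:Jbound}
\end{equation}
The letters $C$ and $c$ denote positive constants which may change from
line to line.

Let us first settle the existence of solutions and of stationary states.
Besides the energy we use the customary Lyapunov function with a cross term
(compare \cite{msh,bao,batisse}),
\begin{equation}
Q=1+U+\frac{v^2+(v+\gamma x)^2}{4},\qquad
\cL Q=-\frac\gamma2\,(v^2+xU'),\qquad \cL H=-\gamma v^2 .
\label{eq:Q}
\end{equation}
Both $Z=Q$ and $Z=1+H$ satisfy $Z\ge1$ and $\partial_v^2Z=1$. For
$0<b<\alpha$ concavity gives
\[
Z(x,v+z)^{b/2}+Z(x,v-z)^{b/2}\le2(Z+z^2/2)^{b/2}
\le2Z^{b/2}+2\min(z^2,|z|^b),
\]
and hence $JZ^{b/2}\le C$. Taking $Z=1+H$ we see that $v$, and with it $x$,
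cannot diverge in finite time. For a fixed noise path,
Eq.~(\ref{eq:model}) is an ordinary differential equation for $(x,v-L)$.
Its time-$t$ map is injective and of class $C^1$ on its open domain, with
the Jacobian $e^{-\gamma t}$. In particular, the process has the Feller
property.

For a potential of steepness $n$ we have
\begin{equation}
v^2+xU'\ge cQ^{\min(n,2)/2}-C .
\label{eq:drift}
\end{equation}
If $n>2-\alpha$ we may choose $b>2-n$, and then
$(\cL+J)Q^{b/2}\to-\infty$ at infinity. The time-averaged distributions are
therefore tight, and a stationary state exists by the Krylov--Bogolyubov
theorem. In Sec.~\ref{sec:tails} we show that there is none for
$n\le2-\alpha$.

In any potential, a stationary distribution has a density $p(x,v)$. To see
this, let $z_1,z_2$ be the first two kicks of modulus larger than one, and
$t_1<t_2$ their times. Up to the time $t_2$ the response
$y=\partial x(t)/\partial z_1$ solves $\ddot y+\gamma\dot y+U''(x(t))y=0$
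with $y(t_1)=0$, $\dot y(t_1)=1$. Its zeros are isolated, and $t_2-t_1$ is
an independent exponential time, so $y(t_2)\ne0$ almost surely. For $t>t_2$
the map $(z_1,z_2)\mapsto(x(t),v(t))$ thus has the nonzero Jacobian
$y(t_2)e^{-\gamma(t-t_2)}$. The pair $(z_1,z_2)$ has a density and is
independent of everything else. The singular part of the stationary
distribution therefore has mass at most $\Pr(t_2\ge t)$, which tends to
zero as $t\to\infty$.

We now show that \textit{$x$ and $v$ can be independent only under
Gaussian noise}. In this paragraph $L$ is an arbitrary L\'evy process,
$\av{e^{iqL(t)}}=e^{-t\psi(q)}$, and $J$ is its generator. If $x$ and $v$
are independent, Eq.~(\ref{eq:stat}) with $f=a(x)g(v)$ reads
\begin{equation}
\av{a'}\av{vg}-\av{aU'}\av{g'}+\av{a}\av{Jg-\gamma vg'}=0 .
\label{eq:prod}
\end{equation}
There is a test function $a$ with $\av a=0$ and $\av{a'}=1$. Otherwise we
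would have $\av{a'}=\lambda\av a$ for all $a$ and some $\lambda$, so that
$x$ would have a density proportional to $e^{-\lambda x}$ on the whole
line. With this $a$, Eq.~(\ref{eq:prod}) gives $\av{vg}=T\av{g'}$ for all
$g$, where $T=\av{aU'}$. Hence $T\ge0$ and $v$ is a centered Gaussian
variable of variance $T$. Choosing next $a$ with $\av a=1$ we get
$\av{Jg}=\gamma\av{vg'}+\beta\av{g'}$ with a real constant $\beta$. By a
cutoff this extends to $g=e^{iqv}$, and yields
$\psi(q)=\gamma Tq^2-i\beta q$. Thus $L$ is a Brownian motion with drift.

\section{Measures of dependence}

The width excess of Ref.~\cite{sed} relies on the joint stability of $x$
and $v$, which is lost in a nonlinear system. To find a replacement, let
$\rho(v)$ be the stationary velocity density of the \textit{free} particle.
It has the characteristic function
$\exp[-\sigma^\alpha|q|^\alpha/(\alpha\gamma)]$ and solves
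\begin{equation}
\gamma(v\rho)'+J\rho=0 .
\label{eq:free}
\end{equation}
Put $s(v)=-\rho'(v)/\rho(v)$. Since $\rho$ is a scale mixture of centered
Gaussians, $s$ is odd and has the sign of $v$. The large-$v$ expansion of
stable densities gives $|s(v)|\le C/(1+|v|)$ \cite{zolotarev}. For Cauchy
noise $s=2v/(v^2+\sigma^2/\gamma^2)$. In a single well centered at the
origin the product $U'(x)s(v)$ has the sign of $xv$, and in the Gaussian
case its average is $\av{U'v}/T=0$. We compare this average with the total
variation distance
\begin{equation}
\Delta(x)=\frac12\int|p(v|x)-\rho(v)|\,dv ,
\end{equation}
where $p(v|x)=p(x,v)/p_x(x)$, and $p_x,p_v$ are the marginal densities.

\textit{For every potential, every $\gamma>0$, every $\alpha<2$, and every
stationary state with $\av{|U's|}<\infty$,}
\begin{equation}
\av{U'(x)\,s(v)}\le-\alpha\gamma\av{\Delta^2(x)}<0 .
\label{eq:main}
\end{equation}
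By the triangle inequality $\iint|p-p_xp_v|\,dx\,dv\le4\av\Delta$, so this
one correlation bounds the entire dependence of $x$ and $v$. At the end of
Sec.~\ref{sec:tails} we verify that $\av{|U's|}<\infty$ in a potential of
steepness $n$ whenever $\alpha>1-2/n$. This covers all $\alpha\ge1$ and all
$n\le2$.

The derivation of Eq.~(\ref{eq:main}) follows the idea of the integral
fluctuation relations \cite{hatano}, with $\rho(v)\,dx\,dv$ as the
reference measure. Write $h=p/\rho$ and $\zeta=(x,v)$. Let $a(x,v,v')$ be
bounded, measurable, and zero outside a compact subset of $\{v\ne v'\}$.
Define the bounded function
\[
c_a(x,v')=\frac1{\rho(v')}\int\rho(v)\,\nu(v'-v)
\left[e^{a(x,v,v')}-1\right]dv
\]
and the path functional
\begin{equation}
\Xi=\sum_{0<t\le1}a\big(x(t),v(t-),v(t)\big)
+\int_0^1(U's-c_a)(\zeta(t))\,dt .
\end{equation}
With $\mathbb E_\zeta$ the average over paths starting at $\zeta$, we claim
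that
\begin{equation}
\int\rho(v)\,\mathbb E_\zeta\!\left[e^{\Xi}\,h(\zeta(1))\right]d\zeta\le1 .
\label{eq:fluct}
\end{equation}
For a fixed noise path, change the integration variable from $\zeta(0)$ to
$\zeta(1)$, which brings a factor $e^\gamma$. Read backwards from its
endpoint, the path solves $d\hat x=-\hat v\,dt$,
$d\hat v=[\gamma\hat v+U'(\hat x)]\,dt+d\hat L$, where $\hat L$ is a copy
of $L$. A forward jump $v\to v'$ is a backward jump $v'\to v$. Let
$\hat\Xi(t)$ be the part of $\Xi$ collected up to the backward time $t$,
and let $M(t)=e^{\gamma t+\hat\Xi(t)}\rho(\hat v(t))$. By It\^o's formula
the drift of $M$ is $e^{\gamma t+\hat\Xi}$ times
\[
\gamma\rho+(\gamma v+U')\rho'+(J\rho+c_a\rho)+(U's-c_a)\rho .
\]
This vanishes by Eq.~(\ref{eq:free}) and the definition of $s$. So $M$ is a
positive local martingale up to a possible explosion of the backward path.
Setting $M(1)=0$ on exploding paths, Fatou's lemma bounds the mean of $M(1)$
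by $M(0)=\rho$. The left-hand side of Eq.~(\ref{eq:fluct}) is the integral
of $h$ times this mean, and is thus at most $\int h\rho\,d\zeta=1$.

Now let the process be stationary. The variables $\ell_t=\ln h(\zeta(t))$
are finite almost surely, $\Xi$ is integrable, and Eq.~(\ref{eq:fluct})
gives $\av{\exp(\Xi+\ell_1-\ell_0)}\le1$. In particular, the positive part
of $\ell_1-\ell_0$ is integrable. If we clip $\ell_0$ and $\ell_1$ to
$[-N,N]$, their difference has mean zero by stationarity, and its positive
and negative parts increase with $N$. Hence $\av{\ell_1-\ell_0}=0$, and
Jensen's inequality gives $\av\Xi\le0$. Averaging the sum over kicks with
the rate $\nu$, we obtain
\begin{equation}
-\av{U's}\ge\iiint\rho(v)\,\nu(v'-v)
\left[h\,a-\tilde h\,(e^a-1)\right]dx\,dv\,dv',
\end{equation}
with $h=h(x,v)$ and $\tilde h=h(x,v')$. We take $a=\ln(h/\tilde h)$, with
$a=0$ where both functions vanish, clip it to $[-N,N]$, and restrict it to
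increasing compact sets. The bracket is then nonnegative and increases to
$h\ln(h/\tilde h)-h+\tilde h\ge(h^{1/2}-\tilde h^{1/2})^2$. Therefore
\begin{equation}
-\av{U's}\ge\iiint\rho(v)\,\nu(z)
\left[\sqrt{h(x,v+z)}-\sqrt{h(x,v)}\right]^2dx\,dv\,dz .
\label{eq:dirichlet}
\end{equation}

An infinitely divisible variable $w$ with L\'evy measure $\Lambda$ and no
Gaussian part satisfies the Poincar\'e inequality
$\operatorname{Var}g(w)\le\int\av{[g(w+z)-g(w)]^2}\Lambda(dz)$ for every
square integrable $g(w)$ \cite{chen}. The density $\rho$ has
$\Lambda(dz)=\nu(z)\,dz/(\alpha\gamma)$. Applying the inequality at fixed
$x$ to $g=\sqrt{h(x,\cdot)}$ bounds the right-hand side of
Eq.~(\ref{eq:dirichlet}) from below by
\[
\alpha\gamma\int p_x(x)\,[1-O^2(x)]\,dx,\qquad
O(x)=\int\sqrt{p(v|x)\rho(v)}\,dv .
\]
The Cauchy--Schwarz inequality gives $4\Delta^2\le(2-2O)(2+2O)$, which
proves the first inequality in Eq.~(\ref{eq:main}). Finally,
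$\av{\Delta^2}=0$ would make $x$ and $v$ independent, which was excluded in
the previous Section.

Let us now return to the harmonic oscillator, for which more can be said.
Let $G$ solve $\ddot G+\gamma\dot G+\omega^2G=0$ with $G(0)=0$,
$\dot G(0)=1$. The stationary characteristic function is \cite{west,sed}
\begin{equation}
f(k,q)=\av{e^{ikx+iqv}}=e^{-\sigma^\alpha W(k,q)},\qquad
W(k,q)=\int_0^\infty|kG+q\dot G|^\alpha dt .
\end{equation}
With $W_x=W(1,0)$ and $W_v=W(0,1)$, the width excess is
$D=\frac12W(W_x^{-1/\alpha},W_v^{-1/\alpha})-1$.
\textit{For all $\alpha<2$, all $\gamma,\omega>0$ and all $k,q>0$,}
\begin{equation}
W(k,q)<W(k,0)+W(0,q),\qquad W(k,q)<W(-k,q).
\label{eq:two}
\end{equation}
The first inequality contains $D<0$. The second one fixes the direction of
the association. The sign of $D$ alone does not, because $D$ is negative
also for isotropic stable distributions \cite{sed}.

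We need two preparations. The function $E=\dot G^2+\omega^2G^2$ decays from
1 to 0 with $\dot E=-2\gamma\dot G^2$. Integrating the derivative of
$E^{\alpha/2}$ and using $\alpha<2$ gives
\begin{equation}
1=\alpha\gamma\int_0^\infty\dot G^2E^{\alpha/2-1}dt<\alpha\gamma W_v .
\label{eq:Wv}
\end{equation}
Next consider the flow $\dot k=-\omega^2q$, $\dot q=k-\gamma q$. It has
$q(t)=k(0)G+q(0)\dot G$, so that $dW/dt=-|q|^\alpha$. The ratio $r=k/q$
obeys $\dot r=-P(r)$, with $P(r)=r^2-\gamma r+\omega^2$. Suppose that a
continuous function $\Phi$ on the quadrant $k,q\ge0$ vanishes on both axes,
and that inside the quadrant
\begin{equation}
\frac{d\Phi}{dt}=-q^\alpha S(r),\qquad
S>0\ \text{on }(0,r_*),\qquad S<0\ \text{on }(r_*,\infty)
\label{eq:sign}
\end{equation}
for some $r_*>0$. Then $\Phi>0$ inside. Indeed, let first $r$ exceed all
real roots of $P$. The trajectory has then entered the quadrant through
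$q=0$, has a decreasing $r$, and either leaves through $k=0$ or tends to the
origin. Along it $\Phi$ starts at zero, increases, changes monotonicity at
most once, and ends at zero. So $\Phi$ is positive in between, and $r$ must
fall below $r_*$. If $P$ has real roots, this shows that the larger one,
$r_2$, lies below $r_*$. A trajectory starting with $r\le r_2$ keeps
$r\le r_2$, so that $\Phi$ decreases strictly to zero along it and is again
positive.

For $\alpha\le1$ the first inequality in Eq.~(\ref{eq:two}) is the
subadditivity of $|\cdot|^\alpha$, strict because $G\dot G<0$ on an
interval. For $\alpha>1$ we take $\Phi=W_xk^\alpha+W_vq^\alpha-W$, for which
\[
S(r)=\alpha\omega^2W_xr^{\alpha-1}-\alpha W_vr+\alpha\gamma W_v-1 .
\]
This function is concave, is positive at zero by Eq.~(\ref{eq:Wv}), and
tends to $-\infty$. Hence Eq.~(\ref{eq:sign}) holds.

For the second inequality we take $\Phi=W(-k,q)-W(k,q)$ and put
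$w(r)=W(-r,1)$. Since $P(-r)>0$ for $r\ge0$, the relation
$dW/dt=-|q|^\alpha$ and homogeneity show that $w$ is differentiable, with
$P(-r)w'=\alpha(\gamma+r)w-1$. Substitution gives
\begin{equation}
S(r)=P(r)w'+\alpha(\gamma-r)w-1=\frac{2N(r)}{P(-r)},\qquad
N=\alpha\gamma\omega^2w-r^2-\omega^2,
\end{equation}
and
\begin{equation}
N'=\frac{\alpha(\gamma+r)}{P(-r)}\,N-(2-\alpha)\,r .
\end{equation}
Thus $N$ has a negative slope at each positive zero. Moreover $N(0)>0$ by
Eq.~(\ref{eq:Wv}), and $N\to-\infty$ because $w=O(r^\alpha)$. So $N$
changes sign exactly once, and Eq.~(\ref{eq:two}) is proved.

The second inequality says that
$\av{\sin kx\,\sin qv}=[f(-k,q)-f(k,q)]/2<0$ for all $k,q>0$. The integral
$\sgn x=(2/\pi)\int_0^\infty\sin(kx)\,dk/k$ has bounded partial integrals,
so that $\av{\sgn(xv)}<0$, or
\begin{equation}
\Pr(xv<0)>\tfrac12 .
\end{equation}
The oscillator always spends more time approaching the origin than leaving
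it, and its phase is never uniform. The difference of two independent copies
of $(x,v)$ is distributed as a multiple of $(x,v)$, so Kendall's rank
correlation equals $\av{\sgn(xv)}$ and is negative. Spearman's rank
correlation is negative as well, since the distribution function of $x$ is
$\frac12+\frac1\pi\int_0^\infty f(k,0)\sin(kx)\,dk/k$, and likewise for $v$.

For $\alpha>1$ the bound $D<0$ cannot be improved uniformly in the damping.
At large $\gamma$ let $\lambda_1<\lambda_2$ be the decay rates of $G$, and
put $\epsilon=\lambda_1/\lambda_2$ and
$e_j=(\alpha\lambda_j)^{1/\alpha}e^{-\lambda_jt}$. Up to positive factors,
$G$ is $e_1-\epsilon^{1/\alpha}e_2$ and $\dot G$ is
$e_2-\epsilon^{1-1/\alpha}e_1$. The functions $e_j^\alpha$ have unit
integrals and concentrate on disjoint time intervals as $\epsilon\to0$.
Hence, for $\gamma\to\infty$, $D$ tends to $-1$, $-1/2$ or $0$ according to
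whether $\alpha<1$, $\alpha=1$ or $\alpha>1$. A related crossover at
$\alpha=1$, in the ratio of the widths, was found in Ref.~\cite{dgs}.

\section{Phase and amplitude distributions}
\label{sec:tails}

From now on the potential has steepness $n$. We define the amplitude
$A=\sqrt{2H}$ and the phase $\phi=\arctan[v\sgn x/\sqrt{2U}]$. We first list
the results, in which $u,R\to\infty$ and $B$ is the beta function, and then
derive them.

For $n>2$, conditionally on $A>u$, the variables $A/u$ and $\phi$ become
independent. The amplitude tail and the density of the limiting phase
distribution are
\begin{equation}
\Pr(A>u)\simeq\frac{n+2}{n}\,\frac{K}{\alpha\gamma}\,u^{-\alpha},\qquad
p_\infty(\phi)=\frac{(\cos\phi)^{2/n-1}}{B(\frac1n,\frac12)} .
\label{eq:amp}
\end{equation}
The marginal tails are
\begin{align}
\Pr(|x|>R)&\simeq\frac{K}{\alpha\gamma}\,
\frac{B(\frac1n+\frac\alpha2,\frac12)}{B(\frac1n,\frac32)}
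\left(\frac n{2\kappa}\right)^{\alpha/2}R^{-n\alpha/2},
\label{eq:xsteep}\\
\Pr(|v|>u)&\simeq\frac{K}{\alpha\gamma}\,
\frac{B(\frac1n,\frac{1+\alpha}2)}{B(\frac1n,\frac32)}\,u^{-\alpha}.
\label{eq:vsteep}
\end{align}
For $n=2$ they are those of the harmonic oscillator with $\omega^2=\kappa$,
\begin{equation}
\Pr(|x|>R)\simeq KW_xR^{-\alpha},\qquad \Pr(|v|>u)\simeq KW_vu^{-\alpha}.
\label{eq:harm}
\end{equation}
For $n<2$ put $\eta=n+\alpha-2$. There is no stationary state if
$\eta\le0$. If $\eta>0$, then
\begin{align}
\Pr(|x|>R)&\simeq\frac{K\gamma^{1-\alpha}}{\kappa\eta}\,R^{-\eta},
\label{eq:xsoft}\\
\Pr(|v|>u)&\simeq\frac K{\alpha\gamma}\,u^{-\alpha}
+\frac{K\gamma^{1-\alpha}}{\kappa\eta}
\left(\frac{\kappa}{\gamma u}\right)^{\eta/(n-1)},
\label{eq:vsoft}
\end{align}
where the last term is absent for $n\le1$. Moreover, for $1<n<2$ and every
$\epsilon>0$,
\begin{equation}
\Pr\Big(\,\Big|\frac{\gamma v}{U'(x)}+1\Big|>\epsilon\ \Big|\ |x|>R\Big)\to0 .
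\label{eq:slave}
\end{equation}

All derivations consist in choosing test functions in Eq.~(\ref{eq:stat}).
We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/2]$,
$\chi'<0$ on $[1,4]$, and $\chi=0$ on $[5,\infty)$. By $g$ we denote an
arbitrary smooth nonnegative function with compact support in $(0,\infty)$,
and we put $F(y)=\int_{|y|}^\infty g(r)\,dr$. The symbol $\av{f;E}$ is the
average of $f$ times the indicator of the event $E$.

The choice $\chi(H/u^2)$, with Eqs.~(\ref{eq:Jbound}) and (\ref{eq:Q}),
gives $\av{v^2;u^2\le H\le4u^2}\le Cu^{2-\alpha}$. Where $U\le v^2$ we have
$v^2\ge2H/3$, so that summation over dyadic values of $u$ yields
\begin{equation}
\Pr\big(|v|>u,\ U(x)\le v^2\big)\le Cu^{-\alpha}.
\label{eq:b1}
\end{equation}
For $n\ge2$ the choice $\chi(Q/u^2)$, with Eq.~(\ref{eq:drift}), gives in
the same way
\begin{equation}
\Pr(Q>u^2)\le Cu^{-\alpha}.
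\label{eq:b2}
\end{equation}
We shall use the rescaled variables $X=x/R$ and $V=v/u$. For a fixed test
function $f(X,V)$ the function $Jf$ is bounded and continuous, so that for
$R,u\to\infty$ Eq.~(\ref{eq:stat}) becomes
\begin{equation}
\av{\frac uR\,V\partial_Xf-\Big(\gamma V+\frac{U'(x)}u\Big)\partial_Vf}
=-u^{-\alpha}\,[Jf(0,0)+o(1)] .
\label{eq:scaled}
\end{equation}

Consider first $n\ge2$. Take $R=u^{2/n}$, put
$H_0=V^2/2+\kappa|X|^n/n$, and let $m_u$ be $u^\alpha$ times the
distribution of $(X,V)$. Equation~(\ref{eq:b2}) gives
$m_u(H_0>E)\le CE^{-\alpha/2}$. Every sequence $u\to\infty$ therefore has a
subsequence along which $m_u$ converges to a measure $m$ on the punctured
plane, when tested on bounded continuous functions vanishing near the
origin. It suffices to identify $m$.

If $n>2$, then $u/R=R^{n-1}/u\to\infty$. Multiplying Eq.~(\ref{eq:scaled})
by $u^\alpha R/u$ gives
$\int(V\partial_Xf-\kappa|X|^{n-1}\sgn X\,\partial_Vf)\,dm=0$ for all $f$
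supported away from the origin. So $m$ is invariant under the Hamiltonian
flow of $H_0$. Each level line is one periodic orbit, and hence $m$ is a
mixture of time averages over these orbits. The same averaging underlies
Kramers' weak-damping theory \cite{kramers}; here it is enforced by the high
frequency at large amplitude. On an orbit, $dt=dX/V$ gives the phase density
in Eq.~(\ref{eq:amp}), and the mean of $V^2$ is $2nH_0/(n+2)$.

To find the weights of the orbits we use $f=F(H/u^2)$, for which
$\cL f=\gamma V^2g(H/u^2)$ exactly. The function $u^\alpha Jf$ is bounded by
Eq.~(\ref{eq:Jbound}) and tends pointwise to
$\int[F(z^2/2)-F(0)]\nu(z)\,dz$. Consequently
\begin{equation}
\frac{2n\gamma}{n+2}\int H_0\,g(H_0)\,dm
=K\int_0^\infty g(E)\,(2E)^{-\alpha/2}\,dE .
\end{equation}
This determines $m$ and proves Eq.~(\ref{eq:amp}). Since $|v|=A|\sin\phi|$
and $\sqrt{2U}=A\cos\phi$, the marginal tails follow by averaging
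$|\sin\phi|^\alpha$ and $\cos^\alpha\phi$ over $p_\infty$. With
$B(\frac1n,\frac32)=\frac n{n+2}B(\frac1n,\frac12)$ we obtain
Eqs.~(\ref{eq:xsteep}) and (\ref{eq:vsteep}).

If $n=2$, Eq.~(\ref{eq:scaled}) gives
$\int\cL_0f\,dm=-\int f(0,z)\nu(z)\,dz$ for $f$ supported away from the
origin, where $\cL_0$ generates the linear damped flow $\varphi_t$. For a
smooth $j$ with compact support in the punctured plane, the function
$f(\zeta)=\int_0^\infty j(\varphi_t\zeta)\,dt$ is smooth and bounded,
vanishes near the origin, and solves $\cL_0f=-j$. Cutting it off with
$\chi(|\zeta|/M)$ causes an error which vanishes as $M\to\infty$, by
Eq.~(\ref{eq:b2}). Thus
$\int j\,dm=\int\nu(z)\int_0^\infty j(zG,z\dot G)\,dt\,dz$, which proves
Eq.~(\ref{eq:harm}). For an exactly harmonic potential the angular part of
this $m$ is the spectral measure of Ref.~\cite{zozor}.

Consider now $n<2$, and suppose that a stationary state exists. We take
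$u=R$ and use Kramers' variable $Y=X+V/\gamma$ \cite{kramers}, with
$f=F(Y)\chi(|V|/M)$. For large $M$, Eq.~(\ref{eq:scaled}) reads
\begin{equation}
\av{\frac{U'\sgn Y}{\gamma R}\,g(|Y|)\,\chi}
-\av{\Big(\gamma V+\frac{U'}R\Big)F\,\partial_V\chi}
=R^{-\alpha}\left[K\int g(r)(\gamma r)^{-\alpha}dr+o(1)\right].
\label{eq:Y}
\end{equation}
On the support of $f$ we have $U'=o(R)$ and $U=o(R^2)$, so that
Eq.~(\ref{eq:b1}) applies wherever $|V|>\epsilon$. For large $R$ the second
average is therefore at most $C(MR)^{-\alpha}$ in modulus, with $C$
independent of $M$. The region $|V|>\epsilon$ contributes $o(R^{-\alpha})$
to the first average. The rest of the first average is
\[
\frac\kappa\gamma\,R^{n-2}\av{|Y|^{n-1}g(|Y|);\,|V|\le\epsilon}
[1+O(\epsilon)+o(1)] .
\]
It follows that $\Pr(|Y|\in I,\,|V|\le\epsilon)=O(R^{-\eta})$ for every
compact $I\subset(0,\infty)$, uniformly in small $\epsilon$. In the last
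average we may thus replace $Y$ by $X$ with an error
$O(\epsilon R^{-\eta})$. By Eq.~(\ref{eq:b1}) we may then drop the
restriction on $V$, with an error $O(R^{-\alpha})=o(R^{-\eta})$. Letting
$R\to\infty$, $\epsilon\to0$ and $M\to\infty$ in this order, we get
\[
R^\eta\av{|X|^{n-1}g(|X|)}\to
\frac{K\gamma^{1-\alpha}}\kappa\int g(r)\,r^{-\alpha}dr,
\]
and hence
\begin{equation}
R^{\eta}\,\Pr(R<|x|\le2R)\to
\frac{K\gamma^{1-\alpha}}\kappa\int_1^2r^{-1-\eta}dr>0 .
\end{equation}
For $\eta\le0$ this is impossible, because the probability tends to zero.
\textit{A stationary state therefore exists if and only if $n>2-\alpha$.}
For $\eta>0$, dyadic summation gives Eq.~(\ref{eq:xsoft}).

To prove Eq.~(\ref{eq:slave}), let $1<n<2$, $u=R^{n-1}$ and
$\tilde V=V+(\kappa/\gamma)|X|^{n-1}\sgn X$. In Eq.~(\ref{eq:stat}) we take
$f=a(X)\chi(|\tilde V|/\lambda)$ with $\lambda\ge\epsilon$. Here $a\ge0$ is
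smooth, equals 1 for $1\le|X|\le2$, and has compact support away from zero.
On this support $\gamma V+U'/u=\gamma\tilde V+o(1)$, so for large $R$ the
term with $\partial_Vf$ is at least $c\,a|\chi'|$. The term with
$\partial_Xf$ is $O(\lambda R^{n-2})$, and the jump term is
$O((\lambda u)^{-\alpha})$. Both vanish unless $X$ lies in the support of
$a$, an event of probability $O(R^{-\eta})$. Therefore
\[
R^\eta\,\Pr\big(1\le|X|\le2,\ \lambda\le|\tilde V|\le2\lambda\big)
\le C_\epsilon\left[\lambda R^{n-2}+(\lambda u)^{-\alpha}\right].
\]
The sum of these bounds over $\lambda=2^i\epsilon\le C_1R^{1-n/2}$ tends to
zero. If $C_1$ is large enough, the remaining values of $\tilde V$ have
$|v|>R^{n/2}$ and $U\le v^2$. By Eq.~(\ref{eq:b1}) their probability is
$O(R^{-n\alpha/2})$, which is $o(R^{-\eta})$ because
\begin{equation}
\frac{n\alpha}2-\eta=\frac{(2-n)(2-\alpha)}2 .
\label{eq:gap}
\end{equation}
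Summation over dyadic values of $R$ gives Eq.~(\ref{eq:slave}).

For the velocity tail we use $f=\chi(|X|)F(V)$ in Eq.~(\ref{eq:scaled}). If
$n>1$ we take $R=\epsilon u^{1/(n-1)}$. The term with $\partial_Xf$ is then
$O(uR^{-1-\eta})=O(u^{-\alpha/(n-1)})=o(u^{-\alpha})$, and
$|U'|/u\le C\epsilon^{n-1}$ on the support of $f$. Hence
$\gamma u^\alpha\av{\chi(|X|)|V|g(|V|)}$ equals $K\int g(r)r^{-\alpha}dr$ up
to a relative error $O(\epsilon^{n-1})+o(1)$, and
\begin{equation}
\av{\chi(|X|);\,u<|v|\le2u}
=\frac K{\alpha\gamma}(1-2^{-\alpha})\,u^{-\alpha}
\left[1+O(\epsilon^{n-1})+o(1)\right].
\end{equation}
For small $\epsilon$, Eqs.~(\ref{eq:xsoft}) and (\ref{eq:slave}) show that
the same average with $1-\chi$ in place of $\chi$ is asymptotic to
$\Pr(\gamma u<|U'|\le2\gamma u)$. Adding the two, letting $\epsilon\to0$ and
summing dyadically gives Eq.~(\ref{eq:vsoft}). If $n\le1$, the force is
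bounded and we take $R=u^{2\alpha/\eta}$. The calculation is the same
without the error $O(\epsilon^{n-1})$, and the average with $1-\chi$ is
$O(R^{-\eta})=o(u^{-\alpha})$.

It remains to verify the integrability condition of Eq.~(\ref{eq:main}). Put
$u=R^{n/2}$ and $b(v)=\chi(|v|/u)\operatorname{arsinh}v$. Let $a(X)$ be
smooth, odd, nonnegative for $X>0$, equal to 1 on $[1,2]$, and supported in
$1/2\le|X|\le4$. Equation~(\ref{eq:stat}) with $f=ab$ gives
\[
\av{aU'b'}=\av{a'vb/R+a\,(Jb-\gamma vb')} .
\]
Uniformly in $v$ we have $b'=(1+v^2)^{-1/2}+O(u^{-1}\ln u)$,
$|vb|\le Cu\ln u$, and $|Jb|+|vb'|\le C\ln u$. Since $aU'\ge0$ for large $R$,
\begin{equation}
\av{\frac{|U'|}{\sqrt{1+v^2}};\,R\le|x|\le2R}
\le C\,(1+R^{n/2-1})\ln R\;\Pr(|x|\ge R/2).
\end{equation}
By Eqs.~(\ref{eq:xsteep}), (\ref{eq:harm}) and (\ref{eq:xsoft}) the
right-hand side is summable over dyadic $R$ whenever $\alpha>1-2/n$. Then
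$\av{|U's|}<\infty$, as claimed.

\section{Summary}

The anti-association found in Ref.~\cite{sed} for the harmonic oscillator is
a general property of damped motion under L\'evy noise. Position and
velocity are dependent in every smooth potential, and Eq.~(\ref{eq:main})
gives both the sign of their association and a bound on their total
dependence. For potentials of steepness $n$ we have verified its
integrability condition when $\alpha>1-2/n$; for smaller $\alpha$ we do not
claim that the average exists. In the harmonic case the width excess and the
rank correlations are negative for all parameters.

A stationary state exists exactly when $n>2-\alpha$, and the harmonic well
separates two types of large excursions. For $1<n<2$ the velocity at large
distances is locked to the force, so that the anti-association becomes
perfect. If in addition $\alpha<1$, the second term of Eq.~(\ref{eq:vsoft})
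dominates, and the velocity has a heavier tail than the noise which drives
it. For $n>2$ large excursions are fast oscillations with the symmetric,
nonuniform phase distribution of Eq.~(\ref{eq:amp}).

By Eq.~(\ref{eq:gap}) the tail exponent of the position is
$\min(n\alpha/2,\,n+\alpha-2)$ in all cases. Its variance is thus finite
only for $n>4/\alpha$, whereas $n>4-\alpha$ suffices without inertia
\cite{chechkin}. For example, the quartic oscillator under Cauchy noise has
$\Pr(|x|>R)\propto R^{-2}$ instead of $R^{-3}$, and its variance is infinite
at every finite damping.

\end{document}
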